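\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}
\def\cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\D{\mathsf{D}}
\def\E{\mathcal{E}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\refl{\mathsf{Ref}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\Syz{\mathsf{Syz}}
\def\syz{\Omega}
\def\tf{\mathsf{TF}}
\def\tr{\operatorname{\mathsf{Tr}}}
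\def\trace{\operatorname{tr}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[$n$-reflexive and $n$-torsionfree modules]{On the gap between $n$-reflexive modules\\ and $n$-torsionfree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring.
By a theorem of Auslander and Bridger, an $n$-torsionfree $R$-module is $n$-reflexive.
The converse has been known for $n\le3$.
We prove that it holds for $n=4$ and fails for every $n\ge6$, even over Cohen--Macaulay normal isolated singularities.
If it fails, then the depth $t$ at a generic point of the failure satisfies $t+2\le n\le 2t-1$, and all pairs with $t+2\le n\le 2t-2$ occur.
The case $n=5$ is left open.
\end{abstract}
\maketitle

\section{Introduction}

In their memoir of 1969, Auslander and Bridger \cite{AB} extended reflexivity to higher degrees in two ways.
A module $M$ is {\em $n$-torsionfree} if $\Ext_R^i(\tr M,R)=0$ for $1\le i\le n$.
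It is {\em $n$-reflexive} if the natural map $M\to\syz^n\tr\syz^n\tr M$ is a stable isomorphism.
The first condition asks that the canonical attempt to write $M$ as an $n$th syzygy give an exact sequence.
The second asks only that this attempt recover $M$.

Let $R$ be a commutative noetherian ring.
The categories of $n$-torsionfree, $n$-reflexive and $n$-syzygy modules form a chain
$$
\tf_n(R)\subseteq\refl_n(R)\subseteq\Syz_n(R).
$$
The two ends agree exactly when $R_\p$ is Gorenstein for all primes $\p$ with $\depth R_\p\le n-2$ \cite[Proposition 4.21]{AB}.
Dey and Takahashi \cite{DT} compared the two ends over an arbitrary local ring of depth $t$, and located the break between $n=t+1$ and $n=t+2$.

This paper concerns the first inclusion.
Auslander and Bridger proved that it is an equality for $n\le2$, with no Gorenstein hypothesis.
Whether it is always an equality is a question implicit in their memoir.
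Otake \cite{O} recently made the question explicit and answered it affirmatively for $n=3$.
He also reports an example of Marczinzik which shows that commutativity is needed already for $n=2$.
We answer the question for every $n\ne5$.
The following is contained in Corollary \ref{pos} and Theorem \ref{neg}.

\begin{thm}\label{1-1}
\begin{enumerate}[\rm(1)]
\item
If $n\le4$, then $\refl_n(R)=\tf_n(R)$ for every commutative noetherian ring $R$.
\item
If $n\ge6$, then $\refl_n(R)\ne\tf_n(R)$ for some Cohen--Macaulay complete normal local domain $R$ of dimension $n-2$ with an isolated singularity.
\end{enumerate}
\end{thm}

Both assertions come from a finer result, which says that the two notions can differ only in a bounded range of $n$ governed by depth.
It combines Theorems \ref{bound} and \ref{neg}.

\begin{thm}\label{1-2}
\begin{enumerate}[\rm(1)]
\item
Let $M$ be an $n$-reflexive $R$-module.
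Let $\p$ be minimal among the primes at which $M$ is not $n$-torsionfree, and put $t=\depth R_\p$.
Then $t+2\le n\le2t-1$.
\item
For each $t\ge4$ there are a Cohen--Macaulay local ring of dimension $t$ and a module $M$ that is $n$-reflexive for all $t+2\le n\le 2t-2$, and that fails to be $n$-torsionfree for these $n$ at the maximal ideal and nowhere else.
\end{enumerate}
\end{thm}

The source of the counterexamples is the trace ideal $\trace(\omega)$ of the canonical module.
The next result is Theorem \ref{crit}.

\begin{thm}\label{1-3}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge3$ with canonical module $\omega$.
Assume that $R$ is Gorenstein on the punctured spectrum and that $\Ext_R^1(\omega,R)=\Ext_R^2(\omega,R)=0$.
Then $\refl_{d+2}(R)\ne\tf_{d+2}(R)$ if and only if $\trace(\omega)$ annihilates a nonzero module of finite projective dimension.
\end{thm}

We produce rings to which this applies from graphs of large girth and chromatic number at least five.
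We do not decide the boundary case $n=2t-1$ of Theorem \ref{1-2}.
For this reason $n=5$ is missing from Theorem \ref{1-1}; Remark \ref{five} reduces it to a problem in dimension three.

Section 2 collects definitions and three elementary lemmas.
In Section 3 we express $n$-reflexivity as the perfectness of a truncated complex and deduce Theorem \ref{1-2}(1).
In Section 4 we construct $n$-reflexive modules from maximal Cohen--Macaulay approximations and prove Theorem \ref{1-3}.
In Section 5 we construct the rings and complete the proofs of Theorems \ref{1-1} and \ref{1-2}.

\section{Preliminaries}

Here we fix terminology and prove the facts on depth that are needed later.

\begin{conv}
The ring $R$ is commutative and noetherian, and $n$ is a positive integer.
Modules are finitely generated, apart from the terms of injective resolutions.
Complexes are indexed cohomologically, except that a lower index is homological.
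\end{conv}

\begin{nota}
We put $(-)^\ast=\Hom_R(-,R)$, and write $\syz$ and $\tr$ for the syzygy and the transpose, which are defined up to projective summands.
The derived category is denoted by $\D(R)$, and its canonical truncations by $\tau^{\le i}$ and $\tau^{\ge i}$.
Over a local ring $(R,\m,k)$, a complex $C$ of free modules is {\em minimal} if its differential has entries in $\m$.
A bar denotes reduction modulo $\m$, as in $\overline C=C\otimes_Rk$.
\end{nota}

\begin{dfn}\label{unit}
Let $M$ be an $R$-module.
Dualize a projective presentation of $M$ and extend the result to a projective resolution $F$ of $\tr M$.
Then $M=\cok(F_0^\ast\to F_1^\ast)$, and we have a complex
$$
D=(0\to M\xrightarrow{\partial}F_2^\ast\to\cdots\to F_{n+1}^\ast\to0)
$$
with $M$ in degree $1$.
Its cohomology is $\Ext_R^i(\tr M,R)$ in degree $i$ for $1\le i\le n$, and is $T=\tr\syz^n\tr M$ in degree $n+1$.
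Since $F_2\to M^\ast$ is surjective, every map from $M$ to a projective module factors through $\partial$.
Let
$$
D'=(0\to\syz^nT\to G^2\to\cdots\to G^{n+1}\to0)
$$
be a truncated projective resolution of $T$.
The identity of $T$ lifts to a chain map $u\colon D\to D'$.
Its component
$$
\varphi=u^1\colon M\to\syz^n\tr\syz^n\tr M
$$
is the unit of the adjoint pair $(\tr\syz^n\tr,\syz^n)$ on the stable category; see \cite{AB} and \cite[Corollary 3.4]{AR}.
The module $M$ is {\em $n$-reflexive} if $\varphi$ is an isomorphism in the stable category.
We set
$$
E_n(M)=\tau^{\ge1}\tau^{\le n}\RHom_R(\tr M,R)\cong\tau^{\le n}D.
$$
Thus $M$ is $n$-torsionfree if and only if $E_n(M)=0$.
The formation of $E_n(M)$ commutes with localization.
\end{dfn}

\begin{dfn}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$.
The {\em trace ideal} $\trace(\omega)$ is the sum of the images of all maps $\omega\to R$.
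It defines the non-Gorenstein locus of $R$; see \cite{HHS}.
By Auslander and Buchweitz \cite{ABu}, each module $P$ has a {\em maximal Cohen--Macaulay approximation}.
This is an exact sequence $0\to I\to Z\to P\to0$ in which $Z$ is maximal Cohen--Macaulay and $I$ has finite injective dimension.
Recall also that a maximal Cohen--Macaulay module of finite injective dimension is a direct sum of copies of $\omega$.
\end{dfn}

\begin{lem}\label{bass}
Let $(R,\m,k)$ be local, and let $C$ be a minimal complex of free modules with $C^i=0$ for $i\ll0$.
There is an isomorphism of graded vector spaces
$$
\Ext_R^\bullet(k,C)\cong\Ext_R^\bullet(k,R)\otimes_k\overline C,
$$
which is natural with respect to chain maps between such complexes.
\end{lem}

\begin{proof}
Let $J$ be a minimal injective resolution of $R$.
The map $C\to J\otimes_RC$ is a quasi-isomorphism, and its target is a left bounded complex of injective modules.
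We have $\Hom_R(k,J\otimes_RC)=\Hom_R(k,J)\otimes_k\overline C$.
This complex has zero differential, because $J$ and $C$ are minimal.
\end{proof}

\begin{lem}\label{width}
Let $(R,\m,k)$ be local of depth $t$.
Let $E\ne0$ be a bounded minimal complex of free modules whose cohomology has finite length.
If $a$ is the least integer with $E^a\ne0$, then $a+t$ is the least integer $i$ with $\H^i(E)\ne0$.
In particular, $E^{a+t}\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{bass}, the least $i$ with $\Ext_R^i(k,E)\ne0$ is $a+t$.
This is also the least $i$ with $\H^i(E)\ne0$, since a nonzero module of finite length has nonzero socle.
\end{proof}

\begin{lem}\label{depth}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$, and let $X$ be a module that is locally free on the punctured spectrum.
Suppose that $i$ is the least positive integer with $\Ext_R^i(X,R)\ne0$.
If $i\le d$, then $\depth\tr X=i-1$.
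If $i\le d-1$, then $\depth X^\ast=i+1$.
\end{lem}

\begin{proof}
Let $F$ be a free resolution of $X$, and put $C=\cok(F_{i-1}^\ast\to F_i^\ast)$.
The module $C$ contains the nonzero finite length module $\Ext_R^i(X,R)$, so it has depth $0$.
By the choice of $i$, the module $\tr X$ is an $(i-1)$st syzygy of $C$, and $X^\ast$ is an $(i+1)$st syzygy of $C$.
Now apply the depth lemma.
\end{proof}

\section{Perfect truncations and the depth of the ring}

In this section we prove the positive results.
We first translate $n$-reflexivity into a property of $E_n(M)$.
Otake \cite{O} has a characterization in terms of the projective dimension of an Ext module; the following is a criterion of the same kind in the derived category.

\begin{prop}\label{perf}
An $R$-module $M$ is $n$-reflexive if and only if $E_n(M)$ is isomorphic in $\D(R)$ to a complex of projective modules concentrated in degrees $2,\dots,n$.
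\end{prop}

\begin{proof}
We use the notation of Definition \ref{unit}.
The complex $D'$ has cohomology only in degree $n+1$, and $\H^{n+1}(u)$ is an isomorphism.
Hence the mapping cone of $u$ is isomorphic to $E_n(M)[1]$.
This cone has the form
$$
0\to M\xrightarrow{\psi}F_2^\ast\oplus\syz^nT\to Q^2\to\cdots\to Q^{n+1}\to0,
$$
where $M$ is in degree $0$, each $Q^i$ is projective, and $\psi=(-\partial,\varphi)$.

We claim that $M$ is $n$-reflexive if and only if $\psi$ is a split injection with projective cokernel.
The map $\psi$ agrees with $\varphi$ in the stable category, so the ``if'' part is clear.
Suppose that $\psi$ is a stable isomorphism.
Then there is a map $\rho$ such that $\rho\psi-1$ factors through a projective module.
Hence $\rho\psi-1$ factors through $\partial$, and so through $\psi$.
Therefore $\psi$ is a split injection.
Its cokernel is zero in the stable category, that is, projective.
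The claim follows.

Assume that $M$ is $n$-reflexive.
By the claim, $E_n(M)[1]$ is isomorphic to a complex of projective modules in degrees $1,\dots,n+1$.
Its cohomology vanishes in degrees at least $n$.
So a contractible complex splits off at the right end, and what remains lies in degrees $1,\dots,n-1$.

Conversely, assume that $E_n(M)[1]$ is isomorphic to a complex of projective modules in degrees $1,\dots,n-1$.
Let $Q$ be the subcomplex of the cone formed by the $Q^i$.
Let $W$ be the quotient complex, which consists of the map $\psi$ in degrees $0$ and $1$.
The triangle $Q\to E_n(M)[1]\to W\to Q[1]$ shows that $W$ is isomorphic to a bounded complex of projective modules in degrees at least $1$.
Since $\H^i(W)=0$ for $i>1$, the complex $W$ is isomorphic to a projective module placed in degree $1$.
Thus $\psi$ is injective with projective cokernel, and $M$ is $n$-reflexive by the claim.
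\end{proof}

To prove the main result of this section, we map $E_n(M)$ into $\RHom_R(\tr M,R)$ and reduce modulo $\m$.
The reduced map turns out to be injective in low degrees and zero in high degrees, so $E_n(M)$ has no terms where the two ranges overlap.
The second of these facts uses the pairing of $\Ext_R(k,R)$ with $\operatorname{Tor}^R(-,k)$, which is familiar from the work of Avramov and Veliche \cite{AV} on stable cohomology.

\begin{thm}\label{bound}
Let $M$ be an $n$-reflexive $R$-module.
Let $\p$ be minimal among the primes at which $M$ is not $n$-torsionfree, and put $t=\depth R_\p$.
Then $R_\p$ is not Gorenstein, and
$$
t+2\le n\le2t-1.
$$
\end{thm}

\begin{proof}
By Proposition \ref{perf} we may localize at $\p$.
So we assume that $(R,\m,k)$ is local and $\p=\m$.
Then $E_n(M)$ is represented by a nonzero minimal complex $E$ of free modules in degrees $2,\dots,n$, and its cohomology has finite length.
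Put $X=\tr M$.
By Lemma \ref{width}, we have $\Ext_R^i(X,R)\ne0$ for some $i$ with $t+2\le i\le n$.
Hence $n\ge t+2$, and $R$ is not Gorenstein.

Let $F$ be a minimal free resolution of $X$, and put $C=F^\ast$.
There is a triangle
$$
X^\ast\to\tau^{\le n}C\to E\to X^\ast[1].
$$
Its last map is zero, since $E$ is a bounded complex of free modules with $E^{-1}=0$.
So there is a split monomorphism $E\to\tau^{\le n}C$ in $\D(R)$.
Its composite with $\tau^{\le n}C\to C$ is represented by a chain map $f\colon E\to C$.
Fix a nonzero element $\sigma\in\Ext_R^t(k,R)$.
We shall prove the following two assertions.
\begin{align}
\label{inj}&\text{The map $\overline f^{\,j}\colon\overline E^{\,j}\to\overline C^{\,j}$ is injective for $j\le n+1-t$.}\\
\label{zero}&\text{The map $\overline f^{\,j}\colon\overline E^{\,j}\to\overline C^{\,j}$ is zero for $j\ge t+1$.}
\end{align}

For $i\le n+1$ we have $\Ext_R^{i-1}(k,\tau^{\ge n+1}C)=0$.
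Thus $\Ext_R^i(k,\tau^{\le n}C)\to\Ext_R^i(k,C)$ is injective, and so is $\Ext_R^i(k,f)$.
Let $j\le n+1-t$ and $0\ne e\in\overline E^{\,j}$.
By Lemma \ref{bass}, the element $\sigma\otimes e$ of $\Ext_R^{t+j}(k,E)$ is nonzero, and its image is $\sigma\otimes\overline f(e)$.
Hence $\overline f(e)\ne0$, which proves \eqref{inj}.

Let $j\ge t+1$, and let $g=f^\ast\colon F\to E^\ast$.
Denote by $F_{\le j}$ the subcomplex $(0\to F_j\to\cdots\to F_0\to0)$ of $F$.
We apply Lemma \ref{bass} to the restriction $F_{\le j}\to E^\ast$ of $g$.
For $v\in\overline F_j$, the element $\sigma\otimes v$ of $\Ext_R^{t-j}(k,F_{\le j})$ is sent to $\sigma\otimes\overline g(v)$.
On the other hand, the induced map on Ext factors through
$$
\Ext_R^{t-j}(k,F)=\Ext_R^{t-j}(k,X),
$$
which is zero because $t-j<0$.
Hence $\overline g(v)=0$.
The map $\overline f^{\,j}$ is the transpose of $\overline g_j$, so \eqref{zero} follows.

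By \eqref{inj} and \eqref{zero}, we have $E^j=0$ whenever $t+1\le j\le n+1-t$.
Suppose that $n\ge2t$.
Then this range is nonempty.
So $E=E'\oplus E''$, where $E'$ lies in degrees $2,\dots,t$ and $E''$ lies in degrees $n+2-t,\dots,n$.
Both summands are minimal and have cohomology of finite length, and neither has two nonzero terms whose degrees differ by $t$.
Lemma \ref{width} gives $E'=E''=0$, a contradiction.
Therefore $n\le2t-1$.
\end{proof}

The inequalities in the theorem force $t\ge3$ and $n\ge5$.
This gives the corollary below, whose first case contains the results of \cite{AB} for $n=2$ and of \cite{O} for $n=3$.

\begin{cor}\label{pos}
One has $\refl_n(R)=\tf_n(R)$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item
$n\le4$.
\item
$\dim R\le2$.
\item
$n\ge2\dim R$.
\end{enumerate}
\end{cor}

\section{The trace of the canonical module}

In this section we construct $n$-reflexive modules that are not $n$-torsionfree.
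By Proposition \ref{perf}, we must make an Ext module of high degree into a nonzero module of finite projective dimension, while those of lower degree vanish.
The following form of Auslander--Bridger duality \cite[Theorem 2.17]{AB} takes care of the lower degrees.

\begin{lem}\label{shift}
Let $s\ge1$, and let $N$ be an $s$-torsionfree $R$-module.
There is an $s$-torsionfree $R$-module $M$ such that $\Ext_R^{s+i}(\tr M,R)\cong\Ext_R^i(N,R)$ for all $i\ge1$.
\end{lem}

\begin{proof}
Let $F$ be a projective resolution of $\tr N$ as in Definition \ref{unit}.
Since $N$ is $s$-torsionfree, there is an exact sequence
$$
0\to N\to F_2^\ast\to\cdots\to F_{s+1}^\ast\to X\to0.
$$
Its dual $0\to X^\ast\to F_{s+1}\to\cdots\to F_2\to N^\ast\to0$ is also exact.
Hence $\Ext_R^i(X,R)=0$ for $1\le i\le s$, and $N$ is an $s$th syzygy of $X$.
The module $M=\tr X$ has the required properties.
\end{proof}

The next proposition is the main construction.

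\begin{prop}\label{const}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge3$ with canonical module $\omega$, and assume that $R$ is Gorenstein on the punctured spectrum.
Let $m\ge2$ be such that $\Ext_R^i(\omega,R)=0$ for $1\le i\le m$.
Let $L$ be a nonzero module of finite projective dimension with $\trace(\omega)L=0$.
Then there is an $R$-module $M$ such that, for $1\le i\le d+m$,
$$
\Ext_R^i(\tr M,R)\cong
\begin{cases}
L&\text{if }i=d+2,\\
0&\text{otherwise}.
\end{cases}
$$
For every $n$ with $d+2\le n\le d+m$, the module $M$ is $n$-reflexive and not $n$-torsionfree.
\end{prop}

\begin{proof}
Since $R$ is Gorenstein on the punctured spectrum, $R/\trace(\omega)$ has finite length, and so does $L$.
Thus $L$ has grade $d$ and projective dimension $d$.
Let $G$ be its minimal free resolution.
There is an exact sequence
$$
0\to G_0^\ast\to G_1^\ast\to G_2^\ast\to P\to0.
$$
The module $P$ defined by it is locally free on the punctured spectrum, and has depth at least $d-2$.
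We have $\Ext_R^i(P,R)=0$ for $i\ge3$, and there is an isomorphism
\begin{equation}\label{nat}
\Ext_R^2(P,Y)\cong L\otimes_RY
\end{equation}
that is natural in the module $Y$.

Take a maximal Cohen--Macaulay approximation
\begin{equation}\label{xi}
0\to I\to Z\to P\to0.
\end{equation}
The depth lemma gives $\depth I\ge d-1$.
Hence, in a maximal Cohen--Macaulay approximation of $I$, the first two terms are both maximal Cohen--Macaulay of finite injective dimension.
So we have an exact sequence
\begin{equation}\label{eta}
0\to\omega^{\oplus a}\to\omega^{\oplus b}\to I\to0.
\end{equation}
Let $\xi\in\Ext_R^1(P,I)$ and $\eta\in\Ext_R^1(I,\omega^{\oplus a})$ be the classes of \eqref{xi} and \eqref{eta}.
By the assumption on $\Ext_R^i(\omega,R)$, the sequence \eqref{eta} shows two things.
First, $\Ext_R^i(I,R)=0$ for $2\le i\le m$.
Second, each element of $\Ext_R^1(I,R)$ has the form $h_\ast\eta$ for some map $h\colon\omega^{\oplus a}\to R$.

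Now consider the exact sequence
$$
\Ext_R^1(I,R)\xrightarrow{\delta}\Ext_R^2(P,R)\to\Ext_R^2(Z,R)\to\Ext_R^2(I,R)=0.
$$
Up to sign, $\delta(h_\ast\eta)$ equals $h_\ast(\eta\xi)$, where $\eta\xi\in\Ext_R^2(P,\omega^{\oplus a})$ is the Yoneda product.
By \eqref{nat}, this element lies in the image of $1\otimes h\colon L\otimes_R\omega^{\oplus a}\to L$.
That image is contained in $\trace(\omega)L=0$.
So $\delta=0$, and we obtain
\begin{equation}\label{extz}
\Ext_R^2(Z,R)\cong L,\qquad\Ext_R^i(Z,R)=0\quad\text{for }3\le i\le m.
\end{equation}

Let $\p$ be a nonmaximal prime.
Then $Z_\p\cong P_\p\oplus I_\p$.
So $I_\p$ is a maximal Cohen--Macaulay module of finite injective dimension over the Gorenstein ring $R_\p$, and hence is free.
Thus $Z$ is locally free on the punctured spectrum.
Lemma \ref{depth}, applied to $\tr Z$, shows that $Z$ is $d$-torsionfree.
In particular $Z$ is a $d$th syzygy, and $N=\syz Z$ is a $(d+1)$st syzygy.
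Over a local ring of depth $d$, a $(d+1)$st syzygy that is locally free on the punctured spectrum is $(d+1)$-torsionfree \cite[Theorem 4.1(1)]{DT}.
So Lemma \ref{shift} applies to $N$ with $s=d+1$.
It gives a $(d+1)$-torsionfree module $M$ with
$$
\Ext_R^{d+i}(\tr M,R)\cong\Ext_R^{i-1}(N,R)\cong\Ext_R^i(Z,R)\quad\text{for }i\ge2.
$$
The first assertion now follows from \eqref{extz}.

Let $d+2\le n\le d+m$.
Then $E_n(M)\cong L[-d-2]\cong G[-d-2]$, which is a nonzero minimal complex of free modules in degrees $2,\dots,d+2$.
Proposition \ref{perf} gives the second assertion.
\end{proof}

In the first possible degree the construction has a converse.

\begin{thm}\label{crit}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge3$ with canonical module $\omega$.
Assume that $R$ is Gorenstein on the punctured spectrum and that $\Ext_R^1(\omega,R)=\Ext_R^2(\omega,R)=0$.
The following are equivalent.
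\begin{enumerate}[\rm(1)]
\item
There is a $(d+2)$-reflexive $R$-module that is not $(d+2)$-torsionfree.
\item
The ideal $\trace(\omega)$ annihilates a nonzero module of finite projective dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{const} with $m=2$ shows that (2) implies (1).

Let $M$ be a module as in (1).
By Theorem \ref{bound}, the cohomology of $E_{d+2}(M)$ is supported only at the maximal ideal.
Proposition \ref{perf} and Lemma \ref{width} then show that it is concentrated in degree $d+2$.
So $L=\Ext_R^{d+2}(\tr M,R)$ is nonzero and has finite projective dimension.
We have $L\cong\Ext_R^2(Z,R)$ for the maximal Cohen--Macaulay module $Z=\syz^d\tr M$.

It remains to see that $\trace(\omega)L=0$, which is known \cite{DKT}.
Indeed, for $h\in\omega^\ast$ and $w\in\omega$, multiplication by $h(w)$ on $R$ factors through $\omega$, and $\Ext_R^2(Z,\omega)=0$.
\end{proof}

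\section{Rings defined by graphs}

We now look for rings in which $\trace(\omega)$ lies in a parameter ideal.
Containments of this kind have been studied by Kimura \cite{K}.
Here we need them together with a long range of vanishing of $\Ext_R^i(\omega,R)$.
Our rings are cones over abelian covers of projective space in the sense of Pardini \cite{P}, but everything we use is proved directly.

\begin{dfn}\label{ring}
Let $d\ge4$, and let $k$ be an infinite field of characteristic different from $2$.
Choose a finite simple graph $\Gamma$ that has no cycle of length less than $d$ and has chromatic number at least $5$.
Such graphs exist by a theorem of Erd\H{o}s \cite{E}.
For $d=4$ one may take the Mycielski graph on $23$ vertices.

Let $\E$ be the edge set of $\Gamma$.
The subsets of $\E$ form a group under symmetric difference, which we write as $+$.
A {\em cut} is the set of edges whose ends receive different values under some function from the vertices to $\mathbb{F}_2$.
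The cuts form a subgroup $\mathcal C$.

Put $A=k[\![x_1,\dots,x_d]\!]$.
Choose linear forms $f_e$ for $e\in\E$ such that any $d$ of them are linearly independent.
Set
$$
S=A[w_e\mid e\in\E]/(w_e^2-f_e\mid e\in\E).
$$
For $c\subseteq\E$ put $w^c=\prod_{e\in c}w_e$ and $f^c=\prod_{e\in c}f_e$.
The elements $w^c$ form an $A$-basis of $S$, and
\begin{equation}\label{mult}
w^cw^{c'}=f^{c\cap c'}w^{c+c'}.
\end{equation}
For a coset $\chi$ of $\mathcal C$ put $S_\chi=\bigoplus_{c\in\chi}Aw^c$.
We define
$$
R_\Gamma=S_{\mathcal C},\qquad W=S_{\E+\mathcal C}.
$$
Then $R_\Gamma$ is a subring of $S$, and each $S_\chi$ is an $R_\Gamma$-module.
\end{dfn}

The two conditions on $\Gamma$ enter only through the next lemma.

\begin{lem}\label{graph}
\begin{enumerate}[\rm(1)]
\item
If $J\subseteq\E$ has at most $d-1$ elements, then every coset of $\mathcal C$ has a member disjoint from $J$.
\item
Any two members of the coset $\E+\mathcal C$ have a common element.
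\end{enumerate}
\end{lem}

\begin{proof}
(1) The edges in $J$ form a forest.
So every subset of $J$ is the intersection of $J$ with a cut.
Given $c\subseteq\E$, choose a cut $u$ with $u\cap J=c\cap J$.
Then $c+u$ is disjoint from $J$.

(2) If $\E+u$ and $\E+u'$ are disjoint for cuts $u$ and $u'$, then $u\cup u'=\E$.
The two functions that define $u$ and $u'$ then give a proper colouring of $\Gamma$ with values in $\mathbb{F}_2^2$.
This is impossible, as $\Gamma$ has chromatic number at least $5$.
\end{proof}

\begin{prop}\label{props}
Put $R=R_\Gamma$ and $\xx=x_1,\dots,x_d$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is a Cohen--Macaulay complete normal local domain of dimension $d$ with an isolated singularity, and $\xx$ is a system of parameters of $R$.
\item
The module $W$ is a canonical module of $R$, and multiplication in $S$ induces an isomorphism $W\cong W^\ast$.
\item
One has $\Ext_R^i(W,R)=0$ for $1\le i\le d-2$.
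\item
One has $\trace(W)\subseteq\xx R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The ring $S$ is local, since it is finite over $A$ and $S/\xx S=k[w_e]/(w_e^2)$ is local.
Hence $R$ is local.
Being finite and free over $A$, it is complete and Cohen--Macaulay of dimension $d$, with system of parameters $\xx$.

Let $\q$ be a nonmaximal prime of $A$, and put $J=\{e\in\E\mid f_e\in\q\}$.
Then $J$ has at most $d-1$ elements.
By Lemma \ref{graph}(1), each coset $\chi$ has a member $c$ disjoint from $J$.
The element $(w^c)^2=f^c$ is a unit of $A_\q$, and $w^cS_\chi\subseteq R$.
It follows that
\begin{equation}\label{free}
(S_\chi)_\q=R_\q w^c,\quad\text{where $w^c$ is a unit of $S_\q$.}
\end{equation}
In particular, $S_\q$ is free over $R_\q$.

The $f_e$ with $e\in J$ are linearly independent linear forms, so they are part of a regular system of parameters of $A_\q$.
Adjoining their square roots to $A_\q$ gives a regular ring.
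The other $f_e$ are units of $A_\q$, and adjoining their square roots is \'etale because $2$ is invertible.
Thus $S_\q$ is regular, and so is $R_\q$ by faithfully flat descent.
Every nonmaximal prime of $R$ lies over a nonmaximal prime of $A$, so $R$ has an isolated singularity.
By Serre's criterion $R$ is normal, and hence a domain.

(2) Let $\lambda\colon S\to A$ take the coefficient of $w^\E$.
By \eqref{mult}, the element $\lambda(w^cw^{c'})$ is $1$ if $c'=\E+c$ and is $0$ otherwise.
So the $R$-linear map $W\to\Hom_A(R,A)$ sending $w$ to $\lambda(w\,\cdot\,)$ is bijective.
Thus $W$ is a canonical module of $R$.

We have $WW\subseteq R$, so multiplication gives a map $W\to W^\ast$.
By \eqref{free}, it is an isomorphism on the punctured spectrum.
Both modules have depth at least $2$, so it is an isomorphism.

(3) The module $W$ is locally free on the punctured spectrum, and $W^\ast\cong W$ has depth $d$.
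The assertion follows from Lemma \ref{depth}.

(4) By (2), the ideal $\trace(W)$ is generated by the products $w^cw^{c'}$ with $c,c'\in\E+\mathcal C$.
Lemma \ref{graph}(2) gives $c\cap c'\ne\emptyset$, so that $f^{c\cap c'}\in\xx A$.
Now use \eqref{mult}.
\end{proof}

We can now prove the negative results.

\begin{thm}\label{neg}
Let $d\ge4$, and let $R=R_\Gamma$ be the $d$-dimensional ring of Definition \ref{ring}.
There is an $R$-module $M$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
The module $M$ is $(d+1)$-torsionfree, and $\Ext_R^{d+2}(\tr M,R)\cong R/\xx R$.
\item
For each $n$ with $d+2\le n\le2d-2$, the module $M$ is $n$-reflexive, and the maximal ideal is the only prime at which it is not $n$-torsionfree.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{props}, the hypotheses of Proposition \ref{const} hold with $m=d-2$ and $L=R/\xx R$.
\end{proof}

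This is Theorem \ref{1-2}(2), and the choice $d=n-2$ gives Theorem \ref{1-1}(2).
The failure also occurs over a classical ring, although for a larger value of $n$.

\begin{ex}
Let $k$ be an infinite field.
Let $R$ be the local ring at the origin of the variety of $4\times8$ matrices of rank at most one.
It is the localization of the Segre product of $B=k[s_1,\dots,s_4]$ and $B'=k[t_1,\dots,t_8]$, and is a Cohen--Macaulay isolated singularity of dimension $11$.
By the formulas of Goto and Watanabe \cite{GW}, the modules $\omega$ and $\omega^\ast$ are the localizations of
$$
\textstyle\bigoplus_iB_{i-4}\otimes_kB'_{i-8}\quad\text{and}\quad\bigoplus_iB_{i+4}\otimes_kB'_{i+8},
$$
and $\omega^\ast$ has depth $4$.
Lemma \ref{depth} gives $\Ext_R^1(\omega,R)=\Ext_R^2(\omega,R)=0$.

The two displayed modules begin in degrees $8$ and $-4$, so $\trace(\omega)\subseteq\m^4$; see also \cite{HHS}.
The $h$-polynomial of the Segre product has degree $3$, so $\m^4$ lies in the ideal generated by a linear system of parameters.
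By Theorem \ref{crit}, there is a $13$-reflexive $R$-module that is not $13$-torsionfree.
\end{ex}

We close by describing exactly what remains for $n=5$.

\begin{rem}\label{five}
Suppose that $M$ is $5$-reflexive and not $5$-torsionfree, and localize as in Theorem \ref{bound}.
Then $R$ has depth $3$.
The complex $E_5(M)$ lies in degrees $2,\dots,5$ and has nonzero cohomology of finite length.
The new intersection theorem \cite{R} gives $\dim R\le3$, so $R$ is Cohen--Macaulay of dimension $3$.
By Lemma \ref{width}, the cohomology of $E_5(M)$ is concentrated in degree $5$.
Hence $N=\syz^4\tr M$ is $4$-torsionfree by \cite[Theorem 2.17]{AB}, and $\Ext_R^1(N,R)$ is a nonzero module of finite length and finite projective dimension.

Conversely, given such a module $N$ over a Cohen--Macaulay local ring of dimension $3$, Lemma \ref{shift} and Proposition \ref{perf} produce a $5$-reflexive module that is not $5$-torsionfree.
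\end{rem}

\begin{ques}
\begin{enumerate}[(1)]
\item
Does some Cohen--Macaulay local ring $R$ of dimension $3$ have a $4$-torsionfree module $N$ such that $\Ext_R^1(N,R)$ is nonzero, of finite length and of finite projective dimension?
\item
More generally, is the bound $n\le2t-1$ in Theorem \ref{bound} attained for some $t$?
\end{enumerate}
\end{ques}

\end{document}
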